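\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\addperiod}[1]{#1.}
\titleformat{\section}[block]{\scshape\Large\filcenter}{\thesection.}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection.}{1em}{\addperiod}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection.}{1em}{\addperiod}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\upshape,label=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\NN}{\mathbb{N}}
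\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ainf}{\bA_{\inf}}
\newcommand{\BdR}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\OBdR}{\mathcal{O}\mathbf{B}_{\mathrm{dR}}}
\newcommand{\OAcris}{\mathcal{O}\bA_{\mathrm{cris}}}
\newcommand{\OBcris}{\mathcal{O}\mathbf{B}_{\mathrm{cris}}}
\newcommand{\ODcris}{\mathcal{O}\bD_{\mathrm{cris}}}
\newcommand{\OAPD}{\mathcal{O}\bA_{R,\varpi}^{\mathrm{PD}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Bh}{\widehat{B}}
\newcommand{\NdR}{N_{\mathrm{dR}}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\title{\textsc{Relative Wach modules and Dwork's trick}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

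\noindent\textbf{Abstract.}
We give a short proof of Abhinandan's theorem that a positive finite $q$-height representation, in the relative setting, is crystalline, and that its Wach module and its filtered $(\varphi,\partial)$-module become isomorphic over a divided power period ring.
The Galois invariants are first written down as formal power series.
One estimate on the Frobenius then places them in the period ring, and the same series identify the filtrations.

\tableofcontents

\section{Introduction}

Wach modules describe crystalline representations in the language of $(\varphi,\Gamma)$-modules.
They originate in the work of Fontaine \cite{Fon90}, Wach \cite{Wac96}, Colmez \cite{Col99} and Berger \cite{Ber04}.
Abhinandan \cite{Abh25} extended them to \'etale algebras over a formal torus, and proved a comparison theorem on which his study of syntomic complexes with coefficients \cite{Abh23a} is based.
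The purpose of this article is to give a simpler proof of that theorem.

\subsection{The arithmetic case}

Let $F$ be a finite unramified extension of $\QQ_p$ and $V$ a crystalline representation of $G_F$ with Hodge--Tate weights $\leq 0$.
Its Wach module $\bN(V)$ is free over $O_F[[\pi]][1/p]$, and the cyclotomic Galois group $\Gamma_F$ acts on it trivially modulo $\pi$.
Berger recovers $\bD_{\mathrm{cris}}(V)$ by extending scalars to the functions on the open unit disc and taking $\Gamma_F$-invariants \cite[Proposition II.2.1]{Ber04}.
Over $F[[\pi]]$ the existence of enough invariants is linear algebra, since $\Gamma_F$ acts on the $j$-th graded piece through the $j$-th power of the cyclotomic character.
What remains is a question of convergence.
We shall separate these two issues in the relative case.

\subsection{The relative case}

Let $R$ be a $p$-adically completed \'etale algebra over a formal torus over $O_F$, and $G_R$ the fundamental group of $R[1/p]$.
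The rings appearing below are recalled in \S\ref{subsec:setup} and \S\ref{sec:rings}.

\subsubsection{Relative Wach modules}

\begin{defi}\label{defi:wach}
A $p$-adic representation $V$ of $G_R$ of dimension $h$ is a \emph{positive finite $q$-height} representation if there are a $G_R$-stable lattice $T\subset V$ and a finite projective $\bA_R^+$-submodule $\bN(T)\subset\bD^+(T)$ of rank $h$, stable under $\varphi$ and $\Gamma_R$, such that:
\begin{enumerate}
\item the map $\bA_R\otimes_{\bA_R^+}\bN(T)\to\bD(T)$ is bijective;
\item $q^s\bN(T)\subset\bA_R^+\cdot\varphi(\bN(T))$ for some $s\in\NN$;
\item $(g-1)\bN(T)\subset\pi\bN(T)$ for all $g\in\Gamma_R$.
\end{enumerate}
We put $\bN(V)=\bN(T)[1/p]$ and $\Fil^k\bN(V)=\{x\in\bN(V):\varphi(x)\in q^k\bN(V)\}$ for $k\in\ZZ$.
\end{defi}

The definition in \cite[\S4.2]{Abh25} also asks that $\bN(T)$ become free after a finite \'etale extension of $R$.
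We will not need this condition.

\subsubsection{Main result}

The period ring $\OAPD\subset\OBcris$ carries a Frobenius, a filtration, a connection $\partial$ and an action of $\Gamma_R$.
We give $\OAPD\otimes_{\bA_R^+}\bN(V)$ the diagonal Frobenius and Galois action, the tensor product filtration and the connection $\partial\otimes1$.
Its invariants receive the induced structures.

\begin{thm}[{Abhinandan, \cite[\S4.3]{Abh25}}]\label{thm:main}
Let $V$ and $T$ be as in Definition \ref{defi:wach}, and put $M=\big(\OAPD\otimes_{\bA_R^+}\bN(T)\big)^{\Gamma_R}$.
\begin{enumerate}
\item The representation $V$ is crystalline, with Hodge--Tate weights $\leq0$.
\item Multiplication is an isomorphism
\[
\OAPD\otimes_R M[1/p]\iso\OAPD\otimes_{\bA_R^+}\bN(V),
\]
which commutes with $\varphi$, $\partial$ and $\Gamma_R$ and identifies the two filtrations.
\item The inclusion $\bN(T)\subset\bA^+\otimes_{\ZZ_p}T$ induces an isomorphism $M[1/p]\iso\ODcris(V)$ of filtered $(\varphi,\partial)$-modules over $R[1/p]$.
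Hence there is a natural isomorphism
\[
\OAPD\otimes_{\bA_R^+}\bN(V)\iso\OAPD\otimes_R\ODcris(V)
\]
respecting all four structures.
\end{enumerate}
\end{thm}

Here is the idea of the proof.
The ring $\OAPD$ contains the power series ring $R[[y_0,\ldots,y_d]]$, where $y_0=\pi$ and $y_i=[X_i^\flat]/X_i-1$, and this ring in turn contains $\bA_R^+$.
Over $R[1/p][[y_0,\ldots,y_d]]$ denominators are harmless, and a Taylor series lifts each class of $\bN(V)/\pi\bN(V)$ to a unique invariant element (Proposition \ref{prop:formal}).
A vector of generators of these invariants is fixed by an operator $p^{-s}Q\varphi$, where $Q$ is a matrix over $R$.
We truncate this vector at order $s+1$ and iterate the operator.
Since $\varphi^n(y_i)$ is divisible by $p^n$ in $\OAPD$, after $n$ steps we have lost $p^{ns}$ and gained $p^{n(s+1)}$.
So the iteration converges, and its limit is the formal solution (Proposition \ref{prop:convergence}).
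The comparison isomorphism then follows from Nakayama's lemma, and the statement on filtrations from the Taylor series and its inverse.

\begin{rem}[Earlier proofs]
The proof in \cite[\S\S4.4--4.5]{Abh25} sums a Taylor series $p$-adically.
To do so it reduces to a free Wach module by Galois descent, introduces two families of auxiliary divided power rings, proves that the operators $\log\gamma_i$ converge over them, and shows that the resulting connection is quasi-nilpotent.
The filtrations are then compared through a chain of intermediate rings.
None of these steps is needed below, and $p=2$ requires no separate treatment.
The extensions of the theorem to non-projective Wach modules \cite{Abh23b} and to the logarithmic case \cite{AB26} build on the method of \cite{Abh25}.
Crystallinity can also be deduced from the classification theorems of \cite{DLMS24,GR24}, once a prismatic stratification has been constructed on the Wach module, which is the main task of \cite{Abh24}.
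We use none of these results.
The construction of Wach modules from Fontaine--Laffaille modules in \cite[\S5]{Abh25} is a separate matter and is not considered here.
\end{rem}

\begin{rem}[Sources of the ideas]
The series \eqref{eq:taylor} is the classical formula for horizontal sections \cite[Proposition 8.9]{Kat70}.
Its use with the operators $t^{-1}\log\gamma_i$ is taken from \cite[\S4.4]{Abh25}, which follows \cite{Wac96}.
Formal power series rings like ours appear in relative Sen theory \cite{AB10,DMY26}.
Using a Frobenius structure to make formal solutions converge is Dwork's trick, see \cite[\S3]{Kat73}, and see \cite[Lemma 1.2.6]{Kis06} for a similar iteration.
Lemmas \ref{lem:periods} and \ref{lem:nygaard} are due to Berger \cite{Ber04} in the arithmetic case and to Abhinandan \cite[\S\S4.2, 4.5]{Abh25} in general, and the proofs we include are condensed forms of theirs.
Filtered versions of the comparison map are also studied in \cite[\S3]{Abh23a}.
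Our contribution is to solve the problem formally over $R$ first, and to deduce convergence, bijectivity and the statement on filtrations from this one solution.
\end{rem}

\subsection{Setup and notations}\label{subsec:setup}

We have $0\in\NN$.
We write $x^{[n]}=x^n/n!$ and use multi-index notation.

Let $p$ be any prime and $F$ a finite unramified extension of $\QQ_p$.
Let $R$ be the $p$-adic completion of an \'etale $O_F\{X_1^{\pm1},\ldots,X_d^{\pm1}\}$-algebra whose special fibre is non-empty and geometrically integral.
Thus $R$ is a normal Noetherian domain, and $R/p^n$ is \'etale over $(\ZZ/p^n)[X_1^{\pm1},\ldots,X_d^{\pm1}]$.
Let $\varphi$ be the Frobenius lift on $R$ with $\varphi(X_i)=X_i^p$.
Inside an algebraic closure of the fraction field, let $\overline R$ be the union of the finite $R$-algebras that are \'etale after inverting $p$, and let $G_R=\mathrm{Gal}(\overline R[1/p]/R[1/p])$.

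Let $\CC^+$ be the $p$-adic completion of $\overline R$, let $\CC=\CC^+[1/p]$, and let $\CC^{+\flat}\subset\CC^\flat$ be their tilts.
Fix $\varepsilon=(1,\zeta_p,\ldots)$ and $X_i^\flat=(X_i,X_i^{1/p},\ldots)$ in $\CC^{+\flat}$.
The formulas $g(\varepsilon)=\varepsilon^{\chi(g)}$ and $g(X_i^\flat)=\varepsilon^{c_i(g)}X_i^\flat$ define a surjection
\[
(c,\chi):G_R\longrightarrow\Gamma_R=\ZZ_p^d\rtimes\ZZ_p^\times,
\]
with kernel $H_R$.
We write $\Gamma_F$ for the subgroup $\ZZ_p^\times$ and $\gamma_1,\ldots,\gamma_d$ for the standard basis of $\ZZ_p^d$, so that $g\gamma_ig^{-1}=\gamma_i^{\chi(g)}$ for $g\in\Gamma_F$.
Since the units generate $\ZZ_p$ additively, $\Gamma_F$ and the $\gamma_i$ generate $\Gamma_R$ as an abstract group.

Finally, fix $m\geq1$, with $m\geq2$ if $p=2$, and put $\varpi=\zeta_{p^m}-1$.
Its minimal polynomial $E$ is Eisenstein of degree $e=p^{m-1}(p-1)$, and $R[Z]/(E(Z))=R[\varpi]\subset\CC$.

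\section{Period rings and crystalline coordinates}\label{sec:rings}

In this section we state the results we quote and introduce coordinates on $\OAPD$.

\subsection{\texorpdfstring{$p$}{p}-adic Hodge theory}

Put $\Ainf=W(\CC^{+\flat})\subset W(\CC^\flat)$, and
\[
\pi=[\varepsilon]-1,\qquad\pi_n=\varphi^{-n}(\pi),\qquad\xi=\pi/\pi_1,\qquad q=\varphi(\xi)=\varphi(\pi)/\pi.
\]
The element $\xi$ generates the kernel of $\theta:\Ainf\to\CC^+$.
We have $q\equiv p\bmod\pi$ and $q\equiv\pi^{p-1}\bmod p$.
Let $\iota:R\to\Ainf$ be the lift of $R\subset\CC^+$ with $\iota(X_i)=[X_i^\flat]$.
The power series rings
\[
\bA_R^+=\iota(R)[[\pi]]\ \subset\ \bA_{R,\varpi}^+=\iota(R)[[\pi_m]]\ \subset\ \Ainf
\]
are stable under $\varphi$ and $G_R$, and $G_R$ acts on them through $\Gamma_R$.
The map $\theta$ identifies $\bA_R^+/\pi$ with $R$, compatibly with $\varphi$.

Apart from general properties of divided power envelopes, we quote the following foundational facts.
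\begin{enumerate}[label=(F\arabic*)]
\item The ring $\CC^{+\flat}$ is integrally closed in $\CC^\flat=\CC^{+\flat}[1/(\varepsilon-1)]$, because $(\CC,\CC^+)$ is a perfectoid pair \cite[Lemma 6.2]{Sch12}.

\item Let $\bA\subset W(\CC^\flat)$ be Andreatta's period ring, $\bA^+=\bA\cap\Ainf$ and $\bA_R=\bA^{H_R}$.
For a $\ZZ_p$-representation $T$ put $\bD(T)=(\bA\otimes T)^{H_R}$ and $\bD^+(T)=(\bA^+\otimes T)^{H_R}$.
Then $\bA\otimes_{\bA_R}\bD(T)\iso\bA\otimes_{\ZZ_p}T$ \cite[Theorem 7.11]{And06}.

\item The period rings of $\overline R$ have the following properties \cite[Chapitres 5 and 6]{Bri08}.
In the $\xi$-adic completion $\BdR^+$ of $\Ainf[1/p]$, the element $t=\log(1+\pi)$ is a non-zero-divisor generating $\ker\theta$.
The $R$-algebra $\OBdR^+$ is the power series ring over $\BdR^+$ in the variables $X_i-[X_i^\flat]$.
The filtration of $\OBdR=\OBdR^+[1/t]$ induces on it the filtration by powers of
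\[
\fm=(t,X_1-[X_1^\flat],\ldots,X_d-[X_d^\flat]).
\]
The $p$-adically completed divided power envelope $\OAcris$ of $\theta_R:R\otimes_\ZZ\Ainf\to\CC^+$ embeds in $\OBdR^+$, and the closure of the $k$-th divided power of $\ker\theta_R$ maps into $\fm^k$.
The ring $\OBcris=\OAcris[1/p,1/t]\subset\OBdR$ has a Frobenius, the induced filtration, and a $G_R$-equivariant connection $\partial$ which kills $\Ainf$ and extends the differential of $R$.
Finally, $\OBcris^{G_R}=R[1/p]$.
\end{enumerate}

One sets $\ODcris(V)=(\OBcris\otimes_{\QQ_p}V)^{G_R}$, and calls $V$ \emph{crystalline} if the map $\OBcris\otimes_R\ODcris(V)\to\OBcris\otimes_{\QQ_p}V$ is bijective.
In that case the Hodge--Tate weights are $\leq0$ exactly when $\Fil^0\ODcris(V)=\ODcris(V)$.

\subsection{The ring \texorpdfstring{$\OAPD$}{OA PD}}

By definition, $\OAPD$ is the $p$-adically completed divided power envelope of $\theta_R:R\otimes_\ZZ\bA_{R,\varpi}^+\to R[\varpi]$.
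Its $k$-th filtration step is the closure of the $k$-th divided power of $\ker\theta_R$.
Its Frobenius, connection and Galois action are defined as for $\OAcris$, and the natural map to $\OAcris$ respects them.

\begin{nota}
From now on we write $A=\bA_R^+$, $P=\OAPD$ and $\Gamma=\Gamma_R$.
We view $R$ as a subring of $P$ through the first tensor factor, so that $R$ is fixed by $\Gamma$.
We put
\[
y_0=\pi,\qquad y_i=[X_i^\flat]/X_i-1,\qquad u_i=\log(1+y_i)\qquad(1\leq i\leq d).
\]
\end{nota}

The $y_i$ have divided powers in $P$.
Hence the series $\sum_{n\geq1}(-1)^{n-1}(n-1)!\,y_i^{[n]}$ defining $t$ and $u_i$ converge in $\Fil^1P$.
Likewise $t/\pi=\sum_n(-1)^n\frac{n!}{n+1}\pi^{[n]}$ converges in $P[1/p]$, so $\pi$ is invertible in $\OBcris$.
For $g\in\Gamma$ we have
\begin{equation}\label{eq:actions}
\varphi(y_i)=(1+y_i)^p-1,\qquad g(t)=\chi(g)t,\qquad g(u_i)=u_i+c_i(g)t.
\end{equation}
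A change of variables in (F3) gives
\begin{equation}\label{eq:graded}
\OBdR^+=\BdR^+[[u_1,\ldots,u_d]],\qquad
\mathrm{gr}_\fm\,\OBdR^+=\CC[\xi,y_1,\ldots,y_d]=\CC[y_0,y_1,\ldots,y_d].
\end{equation}

\begin{lem}\label{lem:pd}
\begin{enumerate}
\item The map $P\to\OBdR^+$ is injective, and $P[1/p]\cap\fm^k=(\Fil^kP)[1/p]$.
This ideal is $p$-adically closed in $P[1/p]$, and $P/\Fil^kP$ is a finite $R$-module.
\item We have $\varphi^n(y_i)\in p^nP$ for $0\leq i\leq d$ and $n\in\NN$.
\item The element $q$ is invertible in $P[1/p]$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Consider the map $R[Z,Y_1,\ldots,Y_d]\to R\otimes_\ZZ\bA_{R,\varpi}^+$ with $Z\mapsto\pi_m$ and $Y_i\mapsto y_i$.
Both rings surject onto $R[\varpi]$.
As $R/p^n$ is \'etale over $(\ZZ/p^n)[X^{\pm1}]$, the map is bijective modulo $p^n$ and the $k$-th powers of the two kernels, for all $n$ and $k$.
So the two completed divided power envelopes agree \cite[3.20]{BO78}.
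The first kernel is $(E(Z),Y_1,\ldots,Y_d)$, we have $E(\pi_m)=\xi$, and $R[Z,Y]$ is free over the polynomial ring $R[E(Z),Y]$ on $1,\ldots,Z^{e-1}$.
By flat base change \cite[3.21]{BO78}, each element of $P$ is therefore uniquely a sum
\[
\sum_{\alpha\in\NN^{d+1}}b_\alpha\,\xi^{[\alpha_0]}y_1^{[\alpha_1]}\cdots y_d^{[\alpha_d]},
\qquad b_\alpha\in\bigoplus_{0\leq j<e}R\,\pi_m^j,\qquad b_\alpha\to0.
\]
The ideal $\Fil^kP$ is given by the vanishing of the $b_\alpha$ with $|\alpha|<k$.
Since $\theta_R$ is injective on $\bigoplus_{j<e}R\pi_m^j$, it follows from \eqref{eq:graded} that $P\to\OBdR^+$ is injective on graded pieces.
This gives all the assertions.

(ii) We have $\varphi^n(y_i)=(1+y_i)^{p^n}-1=\sum_{j\geq1}p^n(p^n-1)\cdots(p^n-j+1)\,y_i^{[j]}$.

(iii) Write $q=\varphi(\xi)=\xi^p+p\delta$ in $\ZZ_p[[\pi_1]]$.
The constant term of $\delta$ is $1-p^{p-1}$, so $\delta$ is a unit.
As $\xi^{[p]}$ is nilpotent modulo $p$, the element $q/p=\delta+(p-1)!\,\xi^{[p]}$ is a unit of $P$.
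\end{proof}

\subsection{A ring of power series}

Since $y^\alpha=\alpha!\,y^{[\alpha]}$ tends to $0$ in $P$, every power series in $y_0,\ldots,y_d$ over $R$ converges in $P$.
By \eqref{eq:graded}, a non-zero series has a non-zero sum.
We thus have subrings
\[
B=R[[y_0,\ldots,y_d]]\subset P,\qquad
\Bh=R[1/p][[y_0,\ldots,y_d]]=R[1/p][[t,u_1,\ldots,u_d]]\subset\OBdR^+,
\]
where the series in $\Bh$ are summed $\fm$-adically.
Let $I=(y_0,\ldots,y_d)\subset B$.
The two resulting maps $B\to\OBdR^+$ coincide, because they agree on polynomials and send $I^k$ into $\fm^k$.
The ring $\Bh$ is the $I$-adic completion of $B[1/p]$.
The operators $\varphi$ and $g\in\Gamma$ preserve $R$ and send each $y_i$ into $I$.
Hence they preserve $B$ and $I$, and extend by continuity to $\Bh$.

\begin{lem}\label{lem:AinB}
We have $A\subset B$, and the composite $A\to B/I=R$ is reduction modulo $\pi$.
\end{lem}
\begin{proof}
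By \'etaleness, the identity of $R=B/I$ lifts to a homomorphism $R\to B$ sending $X_i$ to $X_i(1+y_i)=[X_i^\flat]$.
As maps to $P/p^n$, this lift and $\iota$ agree on the $X_i$, and agree modulo the nil ideal $\ker\theta_R$.
So they are equal, again by \'etaleness.
Thus $\iota(R)\subset B$, and $A=\iota(R)[[y_0]]\subset B$.
The second assertion is clear from the construction.
\end{proof}

Let $\Ah=\iota(R)[1/p][[t]]$ be the $\pi$-adic completion of $A[1/p]$.
It is a subring of both $\Bh$ and $\BdR^+$.

\section{Finite height representations}

In this section we prove Theorem \ref{thm:main}.
We fix $V$, $T$, $h$ and $s$ as in Definition \ref{defi:wach}, and put $N=\bN(T)$.

\begin{nota}
For an $A$-algebra $\Lambda$ we write $N_\Lambda=\Lambda\otimes_A\bN(V)$; note that $p$ is inverted here.
For $\Lambda=\OBdR^+$ we write $\NdR$.
Since $N$ is a direct summand of a finite free module, we have inclusions
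\[
\bN(V)\subset N_B\subset N_P\subset\NdR,\qquad N_B\subset N_{\Bh},\qquad N_{\Ah}\subset N_{\Bh}\subset\NdR.
\]
For the same reason $\NdR$ is $\fm$-adically separated, $N_P$ is complete for the $p$-adic topology defined by $P\otimes_AN$, and $\mathfrak aN_P$ is closed for every closed ideal $\mathfrak a\subset P[1/p]$.
In particular, by Lemma \ref{lem:pd} (i),
\begin{equation}\label{eq:closed}
N_P\cap\fm^k\NdR=\Fil^kP\cdot N_P\quad\text{is closed in }N_P.
\end{equation}
\end{nota}

\subsection{Some properties of Wach modules}

The next two lemmas relate $N$ to $T$.
They do not use the action of $\Gamma$.
Linear forms $\lambda\in N^\vee=\mathrm{Hom}_A(N,A)$ will be extended by linearity without change of notation.

\begin{lem}\label{lem:periods}
We have $\pi^sT\subset\Ainf\otimes_AN\subset\Ainf\otimes_{\ZZ_p}T$.
In particular, $\OBcris\otimes_AN\iso\OBcris\otimes_{\QQ_p}V$.
\end{lem}
\begin{proof}
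Put $W=W(\CC^\flat)$.
By (F2) and Definition \ref{defi:wach} (i), we have $W\otimes_AN=W\otimes_{\ZZ_p}T$.
As $N$ is projective, it suffices to show that $\pi^s\lambda(v)\in\Ainf$ for $v\in T$ and $\lambda\in N^\vee$.

The linearised Frobenius $\Phi:A\otimes_{\varphi,A}N\to N$ is a map of projective modules of rank $h$ with cokernel killed by $q^s$.
So it is injective, and $q^s\Phi^{-1}$ is defined on $N$.
Composing this map with $1\otimes\lambda$ gives $\lambda'\in N^\vee$ with $\lambda'(\varphi(x))=q^s\varphi(\lambda(x))$ for all $x\in W\otimes_AN$.
Taking $x=v=\varphi(v)$, we find $\varphi(\pi^s\lambda(v))=\pi^s\lambda'(v)$.
Hence the finitely generated $\Ainf$-module
\[
Y=\Ainf+\textstyle\sum_\lambda\Ainf\,\pi^s\lambda(v)\subset W
\]
is stable under $\varphi$.

Suppose that $Y\subset\Ainf+p^nW$, which holds for $n=0$.
Choose generators $1,p^nb_1,\ldots,p^nb_r$ of $Y$ with $b_i\in W$.
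Since $\Ainf\cap p^nW=p^n\Ainf$, we have $\varphi(b_i)\in\Ainf+\sum_j\Ainf b_j$.
Modulo $p$ this reads $\bar b_i^{\,p}\in\CC^{+\flat}+\sum_j\CC^{+\flat}\bar b_j$.
So $\CC^{+\flat}[\bar b_1,\ldots,\bar b_r]$ is spanned over $\CC^{+\flat}$ by the finitely many monomials with all exponents $<p$.
By (F1) we get $\bar b_i\in\CC^{+\flat}$, that is, $Y\subset\Ainf+p^{n+1}W$.
Therefore $Y\subset\bigcap_n(\Ainf+p^nW)=\Ainf$.
\end{proof}

\begin{lem}\label{lem:nygaard}
For $k\in\NN$ we have $\Fil^k\bN(V)=\bN(V)\cap(\xi^k\Ainf\otimes_{\ZZ_p}V)$.
\end{lem}
\begin{proof}
We first check that $A/q^k\to\Ainf/q^k$ is injective.
As $R$ is normal, $R/p\to\overline R/p$ is injective, and hence so is $A/(p,\pi)\to\Ainf/(p,\pi)$.
Now $\pi$ is a non-zero-divisor in $\Ainf/p$ and $q\equiv\pi^{p-1}\bmod p$.
It follows that $A/(p,q^k)\to\Ainf/(p,q^k)$ is injective and that $\Ainf/q^k$ has no $p$-torsion.
The kernel $K$ in question thus satisfies $K=pK$, and vanishes by Nakayama's lemma.

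Let $x\in\bN(V)$.
Since $\varphi$ is bijective on $\Ainf$, we have $x\in\xi^k\Ainf\otimes V$ if and only if $\varphi(x)\in q^k\Ainf\otimes V$.
This holds if $\varphi(x)\in q^k\bN(V)$.
Conversely, if it holds, then Lemma \ref{lem:periods} gives
\[
\pi^s\lambda(\varphi(x))\in A[1/p]\cap q^k\Ainf[1/p]=q^kA[1/p]\qquad\text{for all }\lambda\in N^\vee.
\]
As $q\equiv p\bmod\pi$, the element $\pi$ is invertible in $A[1/p]/q^k$.
So $q^k$ divides every $\lambda(\varphi(x))$, and $\varphi(x)\in q^k\bN(V)$.
\end{proof}

\subsection{From \texorpdfstring{$(\varphi,\Gamma)$}{(phi,Gamma)}-modules to \texorpdfstring{$(\varphi,\partial)$}{(phi,d)}-modules}

We put
\[
D=(N_{\Bh})^\Gamma,\qquad\Nbar=\bN(V)/\pi\bN(V)=N_{\Ah}/tN_{\Ah}=N_{\Bh}/IN_{\Bh},
\]
where the last equality comes from Lemma \ref{lem:AinB}.
The module $\Nbar$ is projective of rank $h$ over $R[1/p]$, and $\Gamma$ acts trivially on it.

\subsubsection{Formal invariants}

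\begin{prop}\label{prop:formal}
The projection $D\to\Nbar$ is a $\varphi$-equivariant isomorphism of $R[1/p]$-modules.
\end{prop}
\begin{proof}
The projection is $R[1/p]$-linear and commutes with $\varphi$.
Suppose that its kernel has a non-zero element.
The $I$-adic leading form of this element is a non-zero homogeneous polynomial $f(t,u)$ of positive degree with coefficients in $\Nbar$.
By \eqref{eq:actions}, $f(\chi(g)t,u+c(g)t)=f(t,u)$ for all $g\in\Gamma$.
Evaluating at $(1,0)$, we see that $f$ is constant on $\ZZ_p^\times\times\ZZ_p^d$.
So $f$ is a constant polynomial, a contradiction.

For surjectivity we first treat $\Gamma_F$.
Let $\gamma\in\Gamma_F$ be the element with $\chi(\gamma)=a:=1+p$.
It acts on $t^jN_{\Ah}/t^{j+1}N_{\Ah}$ by $a^j$, so $\gamma-1$ is bijective on $tN_{\Ah}$.
Hence $D_0=(N_{\Ah})^{\gamma=1}$ maps bijectively to $\Nbar$, and
\begin{equation}\label{eq:eigen}
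N_{\Ah}=\prod_{j\geq0}t^jD_0.
\end{equation}
The group $\Gamma_F$ is commutative, so it preserves $D_0$.
It acts trivially on $D_0$ because it does so on $\Nbar$.

Next, $\gamma_i$ fixes $t$ and $(\gamma_i-1)N_{\Ah}\subset tN_{\Ah}$.
So the series $\log\gamma_i$ converges $t$-adically, and we may define operators
\[
\nabla_i=t^{-1}\log\gamma_i:N_{\Ah}\longrightarrow N_{\Ah}\qquad(1\leq i\leq d).
\]
They commute with each other, with $t$ and with $\gamma_1,\ldots,\gamma_d$, and $\gamma_i=\exp(t\nabla_i)$.
They also preserve $D_0$, since $\gamma\nabla_i\gamma^{-1}=(at)^{-1}\log(\gamma_i^a)=\nabla_i$.
For $x\in D_0$ consider the $I$-adically convergent series
\begin{equation}\label{eq:taylor}
\tau(x)=\sum_{\alpha\in\NN^d}(-u)^{[\alpha]}\,\nabla^\alpha x\ \in N_{\Bh}.
\end{equation}
Each term is fixed by $\Gamma_F$.
Since $\gamma_i(u_j)=u_j+\delta_{ij}t$, the binomial formula gives
\[
\gamma_i(\tau(x))=\sum_\alpha(-u)^{[\alpha]}\,\nabla^\alpha\exp(-t\nabla_i)\gamma_i(x)=\tau(x).
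\]
Thus $\tau(x)\in D$, and it has the same image in $\Nbar$ as $x$.
\end{proof}

The proof shows that $\tau:D_0\to D$ is bijective.
The binomial formula also inverts \eqref{eq:taylor}:
\begin{equation}\label{eq:inverse}
x=\sum_{\alpha\in\NN^d}u^{[\alpha]}\,\tau(\nabla^\alpha x)\qquad\text{for }x\in D_0.
\end{equation}

\subsubsection{Convergence}

\begin{prop}\label{prop:convergence}
Inside $\NdR$ we have $D\subset N_P$, and multiplication is an isomorphism $P\otimes_RD\iso N_P$.
\end{prop}
\begin{proof}
Choose generators of the $R$-module $N/\pi N$, and let $x\in D^r$ be the column vector of their lifts given by Proposition \ref{prop:formal}.
Reducing Definition \ref{defi:wach} (ii) modulo $\pi$, we find $Q\in\mathrm{Mat}_r(R)$ with $p^sx=Q\varphi(x)$.
The additive operator
\[
\Psi=p^{-s}Q\varphi
\]
acts on $N_B^r$, $N_{\Bh}^r$ and $N_P^r$.
It fixes $x$ and preserves the $I$-adic filtrations.
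By Lemma \ref{lem:pd} (ii),
\[
\Psi^n\big(I^{s+1}(B\otimes_AN)^r\big)\subset p^{-ns}\,p^{n(s+1)}(P\otimes_AN)^r=p^n(P\otimes_AN)^r.
\]
Therefore
\begin{equation}\label{eq:contraction}
\Psi^n(w)\longrightarrow0\ \text{ in }N_P^r\qquad\text{for every }w\in I^{s+1}N_B^r.
\end{equation}

For each $k>s$ choose $z_k\in N_B^r$ with $z_k\equiv x\bmod I^kN_{\Bh}^r$.
Since $N_B/I^kN_B=N_{\Bh}/I^kN_{\Bh}$, we have
\[
\Psi(z_k)-z_k\in I^kN_B^r,\qquad z_k-z_{s+1}\in I^{s+1}N_B^r.
\]
By \eqref{eq:contraction}, the limit $x'=\lim_n\Psi^n(z_k)$ exists in $N_P^r$ and does not depend on $k$.
Moreover $x'-z_k$ lies in the $p$-adic closure of $I^kN_B^r$ in $N_P^r$.
This closure is stable under $\varphi$, and is contained in $\fm^k\NdR^r$ by \eqref{eq:closed}.
Hence, for every $k>s$,
\[
x'\equiv z_k\equiv x\quad\text{and}\quad\varphi(x')\equiv\varphi(z_k)\equiv\varphi(x)\qquad\bmod\fm^k\NdR^r,
\]
where $\varphi(x')$ is computed in $N_P^r$ and $\varphi(x)$ in $N_{\Bh}^r$.
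The entries of $x$ generate $D$ over $R[1/p]$.
We conclude that $x=x'$, that $D\subset N_P$, and that $D$ is stable under the Frobenius of $N_P$.

It remains to prove that $P\cdot D=N_P$, since a surjection of projective $P[1/p]$-modules of rank $h$ is bijective.
Let
\[
J=\{b\in P[1/p]:\varphi^n(b)\to0\}.
\]
As $\varphi(P)\subset P$, this is a closed ideal, and it contains $I$ by Lemma \ref{lem:pd} (ii).
So $x-z_{s+1}\in JN_P^r$.
The entries of $z_{s+1}$ generate $N_B/IN_B$, whence $N_P=P\cdot D+JN_P$.
By Nakayama's lemma there is $b\in J$ with $(1+b)N_P\subset P\cdot D$.
Now $\varphi(D)\subset D$, and $\varphi(N_P)$ generates $N_P$ by Definition \ref{defi:wach} (ii) and Lemma \ref{lem:pd} (iii).
Applying $\varphi$ repeatedly, we obtain $(1+\varphi^n(b))N_P\subset P\cdot D$ for all $n$.
For large $n$ the element $1+\varphi^n(b)$ lies in $1+pP$ and is a unit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

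Proposition \ref{prop:convergence} and Lemma \ref{lem:periods} give $G_R$-equivariant isomorphisms
\begin{equation}\label{eq:comparison}
P\otimes_RD\iso N_P,\qquad\OBcris\otimes_RD\iso\OBcris\otimes_AN\iso\OBcris\otimes_{\QQ_p}V.
\end{equation}
The module $D$ is finite projective over $R[1/p]$ with trivial action, and $P[1/p]^\Gamma=\OBcris^{G_R}=R[1/p]$ by (F3).
Taking invariants, we get
\[
M[1/p]=(N_P)^\Gamma=D\iso\ODcris(V).
\]
So \eqref{eq:comparison} shows that $V$ is crystalline.
Its Hodge--Tate weights are $\leq0$ because $D$ maps into $\OBdR^+\otimes V$.

The Frobenius and the connection on $M[1/p]$ are restricted from $N_P$.
Hence the multiplication map $P\otimes_RM[1/p]\to N_P$ commutes with $\varphi$ and, by the Leibniz rule, with $\partial$.
The map $N_P\to\OBcris\otimes V$ also commutes with both, since $N\subset\Ainf\otimes T$ is $\varphi$-equivariant and $\partial$ kills $\Ainf\otimes T$.
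This proves the theorem except for the assertions on filtrations.

\subsubsection{Compatibility between filtrations}

For $k\in\ZZ$ let $\Fil_V^k\subset\NdR$ be the inverse image of $\fm^k\otimes V$ under $\NdR\to\OBdR^+\otimes V$, where $\fm^k=\OBdR^+$ for $k\leq0$.
For a submodule $L\subset\NdR$ put $\Fil_V^kL=L\cap\Fil_V^k$.
Then $\Fil_V^kD$ corresponds to $\Fil^k\ODcris(V)$ by definition, and $\Fil_V^k\bN(V)=\Fil^k\bN(V)$ by Lemma \ref{lem:nygaard}.

\begin{lem}\label{lem:fil}
Let $k\in\ZZ$.
\begin{enumerate}
\item We have $\Fil_V^kN_{\Ah}=\Fil^k\bN(V)+t^nN_{\Ah}$ for all $n\geq\max(k,0)$.
\item We have $\nabla_i(\Fil_V^kN_{\Ah})\subset\Fil_V^{k-1}N_{\Ah}$.
\item If $\sum_jt^jx_j\in\Fil_V^k$ with $x_j\in D_0$, then $x_j\in\Fil_V^{k-j}$ for all $j$.
\item We have $\tau(\Fil_V^kD_0)=\Fil_V^kD$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $k\geq0$.
The submodule $\Fil_V^kN_{\Ah}$ is stable under $\Gamma$ and contains $t^kN_{\Ah}$.
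As $N_{\Ah}=\bN(V)+t^nN_{\Ah}$, this gives (i).
Modulo $t^k$, the operator $\log\gamma_i$ is a polynomial in $\gamma_i$, and the projections onto the factors of \eqref{eq:eigen} are polynomials in $\gamma$, because the eigenvalues $a^j$ are distinct.
So all these operators preserve $\Fil_V^kN_{\Ah}$.
Since $tx\in\Fil_V^k$ implies $x\in\Fil_V^{k-1}$, we get (ii) and (iii).
In (iv), the inclusion $\subset$ follows from (ii) and \eqref{eq:taylor}.
For the converse, the image of $x\in D_0$ in $\BdR^+\otimes V$ is the constant term of the image of $\tau(x)$ in $(\BdR^+\otimes V)[[u_1,\ldots,u_d]]$.
\end{proof}

Under $P\otimes_RD\iso N_P$, the two tensor product filtrations to be compared are
\[
\mathcal F^k=\sum_{i\geq0}\Fil^iP\cdot\Fil^{k-i}\bN(V),\qquad
\mathcal G^k=\sum_{i\geq0}\Fil^iP\cdot\Fil_V^{k-i}D.
\]
Both lie in $\Fil_V^kN_P$, and both equal $N_P$ for $k\leq0$.
For $k\geq0$ both contain $\Fil^kP\cdot N_P$, and the quotient of $N_P$ by this closed submodule is finite over $R[1/p]$.
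So they are closed, and it makes no difference whether the tensor products are completed.

\begin{prop}\label{prop:fil}
For all $k\in\ZZ$ we have $\mathcal F^k=\mathcal G^k$ and $D\cap\mathcal F^k=\Fil_V^kD$.
\end{prop}
\begin{proof}
For the first equality it suffices to show that $\Fil_V^kD\subset\mathcal F^k$ and $\Fil^k\bN(V)\subset\mathcal G^k$ for all $k\geq1$.
By \eqref{eq:closed}, we may check these inclusions modulo $\fm^k\NdR$.

By Lemma \ref{lem:fil} (iv), an element of $\Fil_V^kD$ has the form $\tau(x)$ with $x\in\Fil_V^kD_0$.
By (i) and (ii) of that lemma, $\nabla^\alpha x$ is congruent modulo $t^kN_{\Ah}$ to some $x_\alpha\in\Fil^{k-|\alpha|}\bN(V)$.
Then \eqref{eq:taylor} gives
\[
\tau(x)\equiv\sum_{|\alpha|<k}(-u)^{[\alpha]}x_\alpha\ \bmod\fm^k\NdR,
\]
and the sum lies in $\mathcal F^k$.

Conversely, let $x\in\Fil^k\bN(V)$ and write $x=\sum_jt^jx_j$ as in \eqref{eq:eigen}.
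Then \eqref{eq:inverse} gives
\[
x\equiv\sum_{j+|\alpha|<k}t^ju^{[\alpha]}\,\tau(\nabla^\alpha x_j)\ \bmod\fm^k\NdR.
\]
By Lemma \ref{lem:fil} (ii)--(iv) we have $\tau(\nabla^\alpha x_j)\in\Fil_V^{k-j-|\alpha|}D$, so the sum lies in $\mathcal G^k$.

The second equality follows from $\Fil_V^kD\subset\mathcal F^k\subset\Fil_V^k$.
\end{proof}

By definition $\Fil^kM[1/p]=D\cap\mathcal F^k$.
So the second equality of Proposition \ref{prop:fil} says that $M[1/p]\iso\ODcris(V)$ identifies the filtrations.
The first then says the same of $P\otimes_RM[1/p]\iso N_P$.
This completes the proof of Theorem \ref{thm:main}.\qed

\begin{thebibliography}{DLMS24}

\bibitem[Abh23a]{Abh23a} Abhinandan, \emph{Syntomic complex and $p$-adic nearby cycles}, arXiv:2308.10736.

\bibitem[Abh23b]{Abh23b} Abhinandan, \emph{Crystalline representations and Wach modules in the relative case II}, arXiv:2309.16446.

\bibitem[Abh24]{Abh24} Abhinandan, \emph{Prismatic $F$-crystals and Wach modules}, arXiv:2405.18245.

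\bibitem[Abh25]{Abh25} Abhinandan, \emph{Crystalline representations and Wach modules in the relative case}, Ann. Inst. Fourier \textbf{75} (2025), 379--474. Section numbers refer to arXiv:2103.17097.

\bibitem[AB26]{AB26} Abhinandan and D. Benois, \emph{Log-crystalline representations and $(\varphi,\Gamma)$-modules}, arXiv:2609.11266.

\bibitem[And06]{And06} F. Andreatta, \emph{Generalized ring of norms and generalized $(\varphi,\Gamma)$-modules}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{39} (2006), 599--647.

\bibitem[AB10]{AB10} F. Andreatta and O. Brinon, \emph{$B_{\mathrm{dR}}$-repr\'esentations dans le cas relatif}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010), 279--339.

\bibitem[Ber04]{Ber04} L. Berger, \emph{Limites de repr\'esentations cristallines}, Compos. Math. \textbf{140} (2004), 1473--1498.

\bibitem[BO78]{BO78} P. Berthelot and A. Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

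\bibitem[Bri08]{Bri08} O. Brinon, \emph{Repr\'esentations $p$-adiques cristallines et de de Rham dans le cas relatif}, M\'em. Soc. Math. Fr. \textbf{112} (2008).

\bibitem[Col99]{Col99} P. Colmez, \emph{Repr\'esentations cristallines et repr\'esentations de hauteur finie}, J. Reine Angew. Math. \textbf{514} (1999), 119--143.

\bibitem[DMY26]{DMY26} H. Diao, Y. S. Moon and Z. Yao, \emph{Relative $(\varphi,\Gamma)$-modules and $p$-adic differential equations}, arXiv:2609.08179.

\bibitem[DLMS24]{DLMS24} H. Du, T. Liu, Y. S. Moon and K. Shimizu, \emph{Completed prismatic $F$-crystals and crystalline $\ZZ_p$-local systems}, Compos. Math. \textbf{160} (2024).

\bibitem[Fon90]{Fon90} J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux I}, in The Grothendieck Festschrift II, Progr. Math. \textbf{87}, Birkh\"auser, 1990, 249--309.

\bibitem[GR24]{GR24} H. Guo and E. Reinecke, \emph{A prismatic approach to crystalline local systems}, Invent. Math. \textbf{236} (2024).

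\bibitem[Kat70]{Kat70} N. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem[Kat73]{Kat73} N. Katz, \emph{Travaux de Dwork}, S\'eminaire Bourbaki, Exp. 409, Lecture Notes in Math. \textbf{317}, Springer, 1973.

\bibitem[Kis06]{Kis06} M. Kisin, \emph{Crystalline representations and $F$-crystals}, in Algebraic geometry and number theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006, 459--496.

\bibitem[Sch12]{Sch12} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES \textbf{116} (2012), 245--313.

\bibitem[Wac96]{Wac96} N. Wach, \emph{Repr\'esentations $p$-adiques potentiellement cristallines}, Bull. Soc. Math. France \textbf{124} (1996), 375--400.

\end{thebibliography}

\end{document}
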